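\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Var}{\operatorname{Var}}

\title{Adaptive exponential bounds for aggregation of density estimators without boundedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study model selection type aggregation of density estimators under the $L^2$ loss, with arbitrary prior weights. Bellec proved a sharp oracle inequality in deviation when the density and the dictionary are both bounded, and asked whether it can be achieved without knowing a bound on the density. We show that the density need not be bounded at all: a quadratic mean of the dictionary functions satisfies such an inequality for every density, although no convex combination does. We then remove the assumption on the dictionary. At any prescribed confidence level, the remainder term scales with the smaller of the sup-norms of the density and of the competing function. More generally, it is given by a tail functional that is finite for every square integrable density, and is optimal over the rearrangements of any such density. Finally, we show that no estimator achieves this bound at all confidence levels at once, and we determine up to constants the best deviation term that a single estimator can have.
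\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f\in L^2(\mu)$ on a measure space $(\mathcal X,\mu)$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$, $Pg=\int gf\,d\mu$, and $P_ng$ for the average of $g(X_1),\dots,g(X_n)$. The risk and the empirical risk of $g\in L^2(\mu)$ are
\[
R(g)=\|g\|^2-2Pg=\|g-f\|^2-\|f\|^2,\qquad R_n(g)=\|g\|^2-2P_ng .
\]
We are given a deterministic dictionary $f_1,\dots,f_M\in L^2(\mu)$ and positive prior weights $\pi_1,\dots,\pi_M$ that sum to one. Put $\Delta_j=\log(1/\pi_j)$. Replacing $f_j$ by its positive part cannot increase its risk, so we assume throughout that $f_j\ge0$.

We look for sharp oracle inequalities, in which $R(f_j)$ appears with leading constant one. Suppose that $\|f\|_\infty\le L$ and $\max_j\|f_j\|_\infty\le L_0$. Bellec \cite[Theorem 3.1]{Bel} constructed a convex combination $\hat f$ of the dictionary such that, for every $x>0$, with probability at least $1-e^{-x}$,
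\begin{equation}\label{bellec}
R(\hat f)\le\min_{j}\Big\{R(f_j)+\beta\,\frac{\Delta_j+x}{n}\Big\},\qquad \beta=4L+\frac{8L_0}{3}.
\end{equation}
Unless the prior is uniform, this estimator depends on $L$, and the existence of an optimal adaptive estimator for other priors is left open in \cite[Section 3.1]{Bel}. Mirror averaging \cite{JRT}, which gives a similar bound in expectation, also depends on $L$.

Our contributions are the following.
\begin{itemize}
\item Theorem \ref{thm:bounded} gives \eqref{bellec} with $\beta=12L_0$, for every prior and every density, bounded or not. This answers the question of \cite{Bel}.
\item Theorem \ref{thm:main}, our main result, assumes nothing beyond square integrability. For any prescribed $x\ge1$, it gives \eqref{bellec} with $\beta$ replaced by
\[
C\min(\|f\|_\infty,\|f_j\|_\infty),
\]
for an estimator that uses no information on $f$. The theorem is stated with a smaller remainder, which stays finite and tends to zero even if both sup-norms are infinite. Theorem \ref{thm:lower} is a matching lower bound for every possible tail behaviour of $f$.
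\item The dependence of this estimator on $x$ cannot be removed (Theorem \ref{thm:tails}). If one estimator has to serve for all $x$ and all $L$, the best coefficient of $x/n$ is of order $L_0/\log(e+L_0/L)$. The estimator of Theorem \ref{thm:main} attains it (Proposition \ref{prop:adapt}).
\end{itemize}
These results relate to earlier work as follows.
\begin{itemize}
\item The closest work on unbounded densities is that of Birg\'e \cite{Bir}. He treats any $f\in L^2(\mu)$, for a probability measure $\mu$, and weighted families of finite-dimensional models, which we do not consider. Truncation at a data-driven level is already used there, but the approximation error is multiplied by a constant larger than one. The same is true of the median-of-means bounds of Lerasle and Oliveira \cite{LO} for unbounded dictionaries. Birg\'e also reports a work of Lounici, which we have not seen, that assumes a bound on the dictionary instead of on $f$. Under that assumption alone, Proposition \ref{prop:convex} rules out a sharp inequality with rate $1/n$ for all selectors and convex combinations.
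\item Our weights minimize a criterion of $Q$-aggregation type \cite{Rig,DRZ}, with an empirical variance term as in Lecu\'e and Rigollet \cite{LR}. The use of its first order condition is taken from these papers and from \cite{Bel}. What we add is the quadratic mean, and a decomposition into dyadic layers that lets the criterion choose truncation levels at no cost in the rate.
\item Vovk and Zhdanov \cite{VZ} proved that the quadratic score on a finite set is mixable, using a prediction that is not in general a mixture of the experts. Our use of a nonlinear mean is in the same spirit. The extension to densities in \cite{KVB} requires a finite measure and a bound on all densities, including the target.
\end{itemize}

Section \ref{s:convex} explains why one has to leave the convex hull of the dictionary. Section \ref{s:main} contains the oracle inequalities and the lower bounds, and Section \ref{s:minimax} derives the minimax rates. The remaining proofs are collected in Section \ref{s:proofs}. The letters $c,C$ denote positive absolute constants that may change from line to line.

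\section{Sub-optimality of convex aggregates}\label{s:convex}

The lower bound in \cite{Bel} is proved for $L=L_0$, so it does not say which of the two terms of $\beta$ is needed. For estimators with values in the convex hull of the dictionary, the term $L$ cannot be dropped.

\begin{prop}\label{prop:convex}
Let $\mu$ be the Lebesgue measure on $\mathbf R$, $L_0>0$ and $n\ge1$. There are functions $0\le f_1,f_2\le L_0$ with the following property. For every estimator $\hat T$ with values in their convex hull, there is a density $f\le5L_0\sqrt n$ such that
\[
\Prob_f\Big(R(\hat T)\ge\min_{j=1,2}R(f_j)+\frac{3L_0}{16\sqrt n}\Big)\ge\frac14 .
\]
\end{prop}

The proof is in Section \ref{s:lowerproofs}. To see the source of the difficulty, let $(g_a)$ be nonnegative functions and let $\theta$ be a probability vector. Define the arithmetic and quadratic means
\[
g_\theta=\sum_a\theta_ag_a,\qquad h_\theta=\Big(\sum_a\theta_ag_a^2\Big)^{1/2}.
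\]
Expanding the squares, and using $\|h_\theta\|^2=\sum_a\theta_a\|g_a\|^2$, we get
\begin{align}
R(g_\theta)&=\sum_a\theta_aR(g_a)-\frac12\sum_{a,b}\theta_a\theta_b\|g_a-g_b\|^2,\label{arith}\\
R(h_\theta)&=\sum_a\theta_aR(g_a)-2P(h_\theta-g_\theta).\label{quad}
\end{align}
The gain in \eqref{arith} is an integral with respect to $\mu$, whereas the variance of the empirical risk is an integral with respect to $P$. Comparing the two costs a factor $\|f\|_\infty$. The gain in \eqref{quad} is already an integral with respect to $P$.

\section{Optimal exponential bounds for quadratic means}\label{s:main}

\subsection{From a first order condition to a sharp oracle inequality}

Both of our procedures use a criterion of the form
\begin{equation}\label{H}
H_n(\theta)=\sum_a\theta_ar_a-\frac12\sum_{a,b}\theta_a\theta_bK_{ab},\qquad r_a=R_n(g_a)+\pen(a),
\end{equation}
where $K$ is symmetric and may depend on the data. In both cases $K$ is a squared Hilbertian semi-distance, so $H_n$ is convex on probability vectors. If $\hat\theta$ is a minimizer, the derivative of $H_n$ at $\hat\theta$ towards any vertex $*$ is nonnegative:
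\begin{equation}\label{foc}
r_*-\sum_a\hat\theta_aK_{a*}\ \ge\ \sum_a\hat\theta_ar_a-\sum_{a,b}\hat\theta_a\hat\theta_bK_{ab}.
\end{equation}

\begin{prop}\label{prop:basic}
Assume that \eqref{foc} holds and that, for some numbers $\bar K_{ab}$,
\begin{equation}\label{gain}
R(\hat f)\le\sum_a\hat\theta_aR(g_a)-\sum_{a,b}\hat\theta_a\hat\theta_b\bar K_{ab}.
\end{equation}
Then
\[
R(\hat f)\le R(g_*)+\pen(*)+\sup_{a,b}\Big\{\Xi_{ab}-\frac{\pen(a)+\pen(b)}2\Big\},
\]
where $\Xi_{ab}=(P_n-P)(g_a+g_b-2g_*)+K_{ab}-\bar K_{ab}-\frac12(K_{a*}+K_{b*})$.
\end{prop}

\begin{proof}
Adding \eqref{foc} and \eqref{gain} gives
\[
R(\hat f)\le r_*+\sum_a\hat\theta_a\big(R(g_a)-r_a-K_{a*}\big)+\sum_{a,b}\hat\theta_a\hat\theta_b(K_{ab}-\bar K_{ab}).
\]
Substitute $R(g_a)-r_a=2(P_n-P)g_a-\pen(a)$, also for $a=*$. Then write the single sum as a symmetric double sum and bound the average by the supremum.
\end{proof}

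\begin{thm}[Bounded dictionary, arbitrary density]\label{thm:bounded}
Assume that $0\le f_j\le L_0$ for all $j$. Let $\hat\theta$ minimize
\[
\sum_{k=1}^M\theta_k\Big(R_n(f_k)+\frac{12L_0\Delta_k}{n}\Big)-\frac1{4L_0}\sum_{k,l=1}^M\theta_k\theta_lP_n(f_k-f_l)^2
\]
over all probability vectors, and let $\hat f=(\sum_k\hat\theta_kf_k^2)^{1/2}$. For every density $f\in L^2(\mu)$ and every $x>0$, with probability at least $1-e^{-x}$,
\[
R(\hat f)\le\min_j\Big\{R(f_j)+\frac{12L_0}{n}\log\frac1{\pi_j}\Big\}+\frac{6L_0x}{n}.
\]
\end{thm}

\begin{proof}
The criterion is \eqref{H} with $g_k=f_k$, $\pen(k)=12L_0\Delta_k/n$ and $K_{kl}=P_n(f_k-f_l)^2/(2L_0)$. Pointwise,
\[
2L_0(h_\theta-g_\theta)\ge h_\theta^2-g_\theta^2=\frac12\sum_{k,l}\theta_k\theta_l(f_k-f_l)^2 .
\]
By \eqref{quad}, condition \eqref{gain} holds with $\bar K_{kl}=P(f_k-f_l)^2/(2L_0)$.

Let $*=j$ attain the minimum in the statement. Fix $k,l$ and put
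\[
u=\frac{f_k-f_j}{L_0},\qquad v=\frac{f_l-f_j}{L_0},\qquad y=u+v+\frac{(u-v)^2}2 .
\]
Then $\Xi_{kl}/L_0=P_n\big(y-\frac14(u^2+v^2)\big)-Py$, and $|u|,|v|,|u-v|\le1$. We claim that
\begin{equation}\label{log}
y-\tfrac14(u^2+v^2)\le6\log(1+y/6).
\end{equation}
If $y\le0$, then $-2\le u+v\le y$, so $y^2\le2(u^2+v^2)$. The claim follows from $\log(1+t)\ge t-\frac34t^2$ on $[-\frac13,0]$. If $y>0$, then $y\le|u+v|+\frac12|u-v|$, so $y^2\le\frac52(u^2+v^2)$ by the Cauchy--Schwarz inequality. The claim then follows from $\log(1+t)\ge t-t^2/2$ for $t\ge0$.

By \eqref{log} and independence,
\[
\E\exp\Big(\frac{n\,\Xi_{kl}}{6L_0}\Big)\le(1+Py/6)^ne^{-nPy/6}\le1 .
\]
Hence $\Xi_{kl}$ exceeds $6L_0(\Delta_k+\Delta_l+x)/n$ with probability at most $\pi_k\pi_le^{-x}$. Summing over $k,l$ and applying Proposition \ref{prop:basic} completes the proof.
\end{proof}

\subsection{Arbitrary dictionaries}

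The remainder in Theorem \ref{thm:bounded} is governed by the largest function of the dictionary, even when that function is irrelevant. We now replace it by a quantity that depends only on $f$ and on the competing function. For $g\ge0$ and $t>0$, let
\begin{equation}\label{omega}
\omega(g,t)=\inf_{z\ge0}\big\{zt+P(g-z)_+\big\}.
\end{equation}
For $t\le1$, this is the contribution to $\E g(X_1)$ of the upper fraction $t$ of the distribution of $g(X_1)$; see \cite{RU}. For $t\ge1$ it equals $Pg$. The functional $\omega$ is nondecreasing in both arguments, and
\begin{equation}\label{omegaprop}
\omega(g,t)\le\|g\|_\infty\min(t,1),\qquad \omega(g,\lambda t)\le\lambda\,\omega(g,t)\quad(\lambda\ge1).
\end{equation}
Since $Pf=\|f\|^2<\infty$, we always have $\omega(f,t)\to0$ as $t\to0$. If $f\in L^q(\mu)$ with $q>2$, then $P(f-z)_+\le z^{2-q}\|f\|_q^q$, and therefore
\[
\omega(f,t)\le2\|f\|_q^{q/(q-1)}\,t^{(q-2)/(q-1)} .
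\]

The estimator aggregates the truncated functions
\[
g_a=f_k\wedge z,\qquad a=(k,z),\quad 1\le k\le M,\quad z\in\{0\}\cup\{2^i:i\in\mathbf Z\}.
\]
For $y,y'\ge0$ and $i\in\mathbf Z$, define
\[
\tau_i(y)=\min\big(1,(2^{-i}y-1)_+\big),\qquad \rho(y,y')=\sum_{i\in\mathbf Z}2^i\big(\tau_i(y)-\tau_i(y')\big)^2 .
\]
Thus $\tau_i(y)$ is the fraction of the layer $[2^i,2^{i+1}]$ that lies below $y$. Fix a real number $p\ge1$, let $\kappa=2^{14}$, and use the criterion \eqref{H} with
\[
\pen(k,z)=\kappa z\,\frac{\Delta_k+p}{n},\qquad K_{ab}=\frac18\Big(P_n\rho(g_a,g_b)+\|g_a-g_b\|^2\Big).
\]
Let $\bar z\ge1$ be the smallest power of two that bounds the values of the dictionary at the observations. Let $\hat\theta$ minimize $H_n$ over the probability vectors on $\{(k,z):z\le\bar z\}$. This index set is compact and $r,K$ are continuous on it, so a minimizer exists and can be chosen measurably. The estimator is
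\begin{equation}\label{est}
\hat f^{(p)}=\tfrac12\big(g_{\hat\theta}+h_{\hat\theta}\big).
\end{equation}
It depends only on the data, the dictionary, the prior and $p$. To describe its tails, put
\[
\Gamma(A,B)=\frac{A}{\log(e+A/B)} .
\]
This function is nondecreasing in both arguments, and $\frac12\min(A,B)\le\Gamma(A,B)\le A$.

\begin{thm}[Arbitrary dictionary, arbitrary density]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge1$, $p\ge1$, every dictionary in $L^2(\mu)$, every prior and every density $f\in L^2(\mu)$.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-p}$,
\[
R(\hat f^{(p)})\le\min_j\Big\{R(f_j)+C\,\omega\Big(f\wedge f_j,\frac{\Delta_j+p}n\Big)\Big\}.
\]
\item[(ii)] Let $L_0\in(0,\infty]$ bound the dictionary. Put $\bar L=(n/p)\,\omega(f,p/n)$, so that $0<\bar L\le\|f\|_\infty$, and put $\Lambda_x=\min(L_0,\bar Le^{x/(2p)})$. For every $x\ge p$, with probability at least $1-e^{-x}$,
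\[
R(\hat f^{(p)})\le\min_j\Big\{R(f_j)+C\,\omega\Big(f\wedge f_j,\frac{\Delta_j+x}n\Big)\Big\}+C\,\Gamma(\Lambda_x,\bar L)\,\frac xn .
\]
\item[(iii)] For every $j$,
\[
\Big(\E\big(R(\hat f^{(p)})-R(f_j)\big)_+^p\Big)^{1/p}\le C\,\omega\Big(f,\frac{\Delta_j+p}n\Big).
\]
\end{enumerate}
\end{thm}

With $p=1$, part (iii) is a sharp oracle inequality in expectation for an estimator with no tuning parameter. The following is immediate from (i), (ii) and \eqref{omegaprop}.

\begin{cor}\label{cor}
With probability at least $1-e^{-p}$,
\begin{equation}\label{min}
R(\hat f^{(p)})\le\min_j\Big\{R(f_j)+C\min(\|f\|_\infty,\|f_j\|_\infty)\frac{\Delta_j+p}n\Big\}.
\end{equation}
If $\|f\|_\infty\le L$ and $\max_j\|f_j\|_\infty\le L_0$, then for every $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{allx}
R(\hat f^{(1)})\le\min_j\Big\{R(f_j)+C\min(L,\|f_j\|_\infty)\frac{\Delta_j}n\Big\}+\frac{CL_0}{\log(e+L_0/L)}\,\frac xn .
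\end{equation}
\end{cor}

Theorem \ref{thm:main} is proved in Section \ref{s:mainproof}. The difficulty is that there are infinitely many truncation levels and the penalty puts no prior on them. A union bound over the levels would add a term that depends on the unknown scale of $f$. We avoid it by treating the layers separately. Below the level of the competing function, their contributions form a geometric series. Above it, the functions to be controlled decrease with the layer, and a monotone sequence can be controlled at the same cost as a single function.

\begin{remark}
The constants in Theorem \ref{thm:main} are large and have not been optimized. When $L$ is known and close to $L_0$, the numerical constant in \eqref{bellec} is better.
\end{remark}

\subsection{Lower bounds}

From now on, in all lower bounds, $\mu$ is the Lebesgue measure on $\mathbf R$. A density $g$ is a rearrangement of $f_0$ if $\mu(g>z)=\mu(f_0>z)$ for all $z>0$. Whenever the true density $f$ is a rearrangement of $f_0$, the quantity $\omega(f,t)$ equals
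\[
\omega_0(t)=\inf_{z\ge0}\Big\{zt+\int(f_0-z)_+f_0\,d\mu\Big\}.
\]

\begin{thm}[Lower bound for every tail behaviour]\label{thm:lower}
Let $f_0\in L^2(\mathbf R)$ be any density, and let $M\ge2$, $n\ge1$, $x\ge0$. There are rearrangements $f_1,\dots,f_M$ of $f_0$ such that every estimator $\hat T$ satisfies
\[
\max_j\Prob_{f_j}\Big(\|\hat T-f_j\|^2\ge\frac1{96}\,\omega_0\Big(\frac{\log M+x}n\Big)\Big)\ge\frac14e^{-x}.
\]
\end{thm}

Here the true density belongs to the dictionary, so the loss equals the excess risk. The bound matches Theorem \ref{thm:main}(i) with the uniform prior. For a uniform density $f_0$, it reduces up to constants to \cite[Theorem 3.2]{Bel}.

One might hope for a single estimator that satisfies \eqref{min} for all $p$. The next result rules this out, already for $M=2$. It is an analogue of the obstruction that Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} found for estimating a mean with unknown variance.

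\begin{thm}[Lower bound for simultaneous confidence levels]\label{thm:tails}
Let $0<L\le L_0/2$ and $1\le s\le n$. There are densities $f_1\le L$ and $f_2\le L_0$ such that, for every estimator $\hat T$,
\[
\Prob_{f_2}\Big(\|\hat T-f_2\|^2<\frac{sL_0}{8n}\Big)\ge\frac12
\quad\Longrightarrow\quad
\Prob_{f_1}\Big(\|\hat T-f_1\|^2>\frac{sL_0}{8n}\Big)\ge\frac14\Big(\frac L{L_0}\Big)^{2s}.
\]
\end{thm}

\section{Minimax rates and adaptation in deviation}\label{s:minimax}

In this section $\mu$ is the Lebesgue measure on $\mathbf R$, the prior is uniform and $M\ge2$. We first fix the confidence level. Let $\psi_{n,M}(L,L_0,x)$ be the infimum of the numbers $t$ with the following property: for every dictionary of $M$ functions bounded by $L_0$, some estimator $\hat T$ satisfies
\[
\sup_{\|f\|_\infty\le L}\Prob_f\Big(R(\hat T)>\min_jR(f_j)+t\Big)\le e^{-x}.
\]

\begin{prop}\label{prop:minimax}
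For all $n\ge1$, $M\ge2$, $x\ge2$ and $L,L_0\in(0,\infty]$ not both infinite,
\[
c\le\frac{\psi_{n,M}(L,L_0,x)}{\min(L,L_0)\,\min\big(1,(\log M+x)/n\big)}\le C .
\]
\end{prop}

\begin{proof}
The upper bound follows from Theorem \ref{thm:main}(i) and \eqref{omegaprop}. For the lower bound, apply Theorem \ref{thm:lower} to a uniform density of height $\min(L,L_0)$, with $x-2$ in place of $x$. Then $\omega_0(t)=\min(L,L_0)\min(t,1)$. Moreover $e^{2-x}/4>e^{-x}$ and $\log M+x-2\ge(\log M+x)/4$.
\end{proof}

So the minimax rate involves the minimum of $L$ and $L_0$, where \eqref{bellec} has a weighted sum. We now require the estimator to depend on neither $L$ nor $x$.

\begin{mydef}
Fix $0<L_0<\infty$. A function $B:(0,\infty)\to(0,\infty)$ is \emph{attainable} if, for all $n,M$ and every dictionary of $M$ functions bounded by $L_0$, there is an estimator $\hat T$ such that
\[
\sup_{\|f\|_\infty\le L}\Prob_f\Big(R(\hat T)>\min_jR(f_j)+B(L)\frac{\log M+x}n\Big)\le e^{-x}
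\qquad\text{for all }L>0,\ x\ge1 .
\]
\end{mydef}

\begin{prop}\label{prop:adapt}
The function $L\mapsto C\,\Gamma(L_0,L)$ is attainable. Every attainable function satisfies $B(L)\ge c\,\Gamma(L_0,L)$ for all $L>0$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{allx}. If $L>L_0/2$, the second follows from Proposition \ref{prop:minimax} with $M=x=2$ and $n\ge3$, because $\Gamma(L_0,L)\le L_0$.

Let $L\le L_0/2$. Choose integers $n\ge s>16B(L_0)/L_0$ and take the dictionary of Theorem \ref{thm:tails}. The guarantee at $f=f_2$ and $x=1$ implies the premise of that theorem. Now take $x=5s\log(L_0/L)\ge1$, for which $e^{-x}<\frac14(L/L_0)^{2s}$. The guarantee at $f=f_1$ is compatible with the conclusion of the theorem only if $2B(L)x\ge sL_0/8$. Hence $B(L)\ge L_0/(80\log(L_0/L))\ge\Gamma(L_0,L)/80$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Truncation and layers}

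\begin{lemma}\label{lem:trunc}
For every $z\ge0$, $R(f_j\wedge z)\le R(f_j)+2P\big((f\wedge f_j)-z\big)_+$.
\end{lemma}

\begin{proof}
The difference $R(f_j\wedge z)-R(f_j)$ is the $\mu$-integral of $(f_j-z)(2f-f_j-z)$ over $\{f_j>z\}$. Where $f\le z$, the integrand is negative. Where $z<f<f_j$, it is at most $(f-z)^2\le f(f-z)$. Where $f\ge f_j$, it is at most $2f(f_j-z)$.
\end{proof}

We shall use the identities
\begin{equation}\label{layers}
y=\sum_{i\in\mathbf Z}2^i\tau_i(y),\qquad \tau_i(y\wedge2^m)=\tau_i(y)\mathbf 1_{\{i<m\}} .
\end{equation}
Also, $\tau_i(y)$ is nonincreasing in $i$, and $\tau_i(y)>0$ implies $\tau_{i-1}(y)=1$.

\begin{lemma}\label{lem:mean}
If $Y,Y'$ are independent copies of a bounded nonnegative random variable, then
\[
(\E Y^2)^{1/2}-\E Y\ge\tfrac18\,\E\rho(Y,Y').
\]
\end{lemma}

\begin{proof}
Let $Y_i=2^i(1+\tau_i(Y))$ and $h_i=(\E Y_i^2)^{1/2}$; both lie in $[2^i,2^{i+1}]$. We have $Y=\sum_i(Y_i-2^i)$ and $Y^2=\sum_i(Y_i^2-4^i)$. Let $J$ be the disjoint union of the intervals $[2^i,h_i)$, and let $|J|=\sum_i(h_i-2^i)$ be its length. Since $t\mapsto2t$ is increasing,
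\[
\E Y^2=\int_J2t\,dt\ge\int_0^{|J|}2t\,dt=|J|^2 .
\]
Consequently,
\[
(\E Y^2)^{1/2}-\E Y\ge\sum_i(h_i-\E Y_i)=\sum_i\frac{\Var Y_i}{h_i+\E Y_i}\ge\frac14\sum_i2^i\Var\tau_i(Y)=\frac18\,\E\rho(Y,Y').\qedhere
\]
\end{proof}

\subsection{A concentration inequality for monotone sequences}

\begin{lemma}\label{lem:chain}
Let $1\ge\phi_1\ge\phi_2\ge\dots\ge0$ be measurable functions. For every $y>0$, with probability at least $1-e^{-y}$,
\[
\sup_i\ n\big(P_n\phi_i-(1+2^{-7})P\phi_i\big)\le256(y+12).
\]
\end{lemma}

\begin{proof}
Let $\lambda=2^{-8}$. If $0\le\psi\le1$, then $e^{\lambda\psi}\le1+(\lambda+\lambda^2)\psi$, so
\[
\Prob\big(nP_n\psi>(1+\lambda)nP\psi+t/\lambda\big)\le e^{-t}.
\]
For each integer $r\ge1$, let $\psi_r$ be the first $\phi_i$ such that $r-1\le nP\phi_i<r$, if there is one. Apply the last display to $\psi_r$ with $t=y+\lambda^2r+\log\lambda^{-2}$. The failure probabilities add up to at most $e^{-y}\lambda^2/(e^{\lambda^2}-1)\le e^{-y}$. Outside these events, any $\phi_i$ with $r-1\le nP\phi_i<r$ satisfies
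\[
nP_n\phi_i\le nP_n\psi_r\le(1+2\lambda)r+256(y+16\log2)\le(1+2\lambda)nP\phi_i+256(y+12).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{s:mainproof}

Fix $x\ge p$ and a deterministic index $*=(j,z)$ with $z=2^m$, $m\in\mathbf Z$.

\paragraph{Step 1. The hypotheses of Proposition \ref{prop:basic}.}
Inequality \eqref{foc} holds if $z\le\bar z$. For $z\ge\bar z$, its left-hand side is nondecreasing in $z$. Indeed, the empirical terms do not depend on $z$, the penalty increases with $z$, and
\[
\|g_*\|^2-\tfrac18\|g_a-g_*\|^2=\tfrac78\|g_*\|^2+\tfrac14\int g_ag_*\,d\mu-\tfrac18\|g_a\|^2
\]
is nondecreasing in $z$. So \eqref{foc} holds in all cases. By \eqref{arith}, \eqref{quad}, Lemma \ref{lem:mean} and the convexity of $R$, the estimator \eqref{est} satisfies \eqref{gain} with
\[
\bar K_{ab}=\tfrac18\big(P\rho(g_a,g_b)+\|g_a-g_b\|^2\big).
\]

\paragraph{Step 2. Decomposition into layers.}
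Define
\[
w(u,v)=u+v+\tfrac18(u-v)^2-\tfrac1{16}(u^2+v^2).
\]
Fix $a,b$, and put $u_i=\tau_i(g_a)-\tau_i(g_*)$ and $v_i=\tau_i(g_b)-\tau_i(g_*)$. These functions are bounded by $1$ and vanish for large $i$. By \eqref{layers},
\begin{equation}\label{Xi}
\Xi_{ab}=\sum_i2^i\Big[(P_n-P)w(u_i,v_i)-\tfrac1{16}P(u_i^2+v_i^2)\Big]-\tfrac1{16}\big(\|g_a-g_*\|^2+\|g_b-g_*\|^2\big).
\end{equation}
On $[0,1]^2$ the function $w$ increases in each variable, with $w(0,0)=0$ and $w(1,1)<2$. For $i\ge m$ we have $u_i=\tau_i(g_a)$ and $v_i=\tau_i(g_b)$. For $i>m$, the function $\phi_i=w(u_i,v_i)/2$ therefore takes values in $[0,1]$. Where it is positive, $u_{i-1}=1$ or $v_{i-1}=1$. Thus $\phi_i\le u_{i-1}^2+v_{i-1}^2$. Moreover
\[
(g_a-g_*)^2\ge(g_a-2^m)_+^2=\Big(\sum_{i\ge m}2^iu_i\Big)^2\ge\sum_{i\ge m}4^iu_i^2,
\]
and likewise for $b$. It follows that
\begin{equation}\label{spare}
\begin{gathered}
\frac1{32}\sum_{i\ge m}2^iP(u_i^2+v_i^2)\ge\frac1{64}\sum_{i>m}2^iP\phi_i,\\
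\frac1{16}\big(\|g_a-g_*\|^2+\|g_b-g_*\|^2\big)\ge\frac1{64}\sum_{i>m}4^i\int\phi_i\,d\mu .
\end{gathered}
\end{equation}

Within this proof, put $f_0=0$, $D_0=0$, $D_k=\Delta_k+p$ for $k\ge1$, and $D_{kl}=D_k+D_l$. Then $D_{kl}\ge p\ge1$ unless $k=l=0$, and
\begin{equation}\label{kraft}
\sum_{(k,l)\ne(0,0)}e^{-D_{kl}}=2e^{-p}+e^{-2p}\le1 .
\end{equation}
For $0\le k,l\le M$, write $u=\tau_i(f_k)-\tau_i(g_*)$, $v=\tau_i(f_l)-\tau_i(g_*)$ and $\phi_i^{kl}=w(u,v)/2$. Define
\[
Z_i^{kl}=\begin{cases}
(P_n-P)w(u,v)-\frac1{32}P(u^2+v^2),& i\le m,\\[3pt]
2\big[P_n\phi_i^{kl}-(1+2^{-7})P\phi_i^{kl}-2^{i-7}\int\phi_i^{kl}\,d\mu\big],& i>m,
\end{cases}
\]
and
\[
S_i=\max_{0\le k,l\le M}\big\{nZ_i^{kl}-2^{13}D_{kl}\big\}.
\]
If $a=(k,z')$, let $k_i=k$ when $2^i<z'$ and $k_i=0$ otherwise. Define $l_i$ from $b$ in the same way. Then $\tau_i(g_a)=\tau_i(f_{k_i})$ and $\pen(a)=(\kappa/n)\sum_i2^iD_{k_i}$. By \eqref{Xi} and \eqref{spare}, $\Xi_{ab}\le\sum_i2^iZ_i^{k_il_i}$. Since $\kappa/2=2^{13}$, Proposition \ref{prop:basic} yields
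\begin{equation}\label{master}
R(\hat f^{(p)})\le R(f_j\wedge z)+\kappa z\,\frac{\Delta_j+p}n+\frac1n\sum_{i\in\mathbf Z}2^iS_i .
\end{equation}
For $i>m$ we have $Z_i^{00}=0$. If in addition $2^i\ge L_0$, then $S_i=0$ almost surely.

\paragraph{Step 3. The layers $i\le m$.}
Since $|u|,|v|,|u-v|\le1$, we have $|w(u,v)|\le\frac98(|u|+|v|)$ and hence $w(u,v)^2\le3(u^2+v^2)$. The inequality $e^t\le1+t+t^2$ for $t\le1$ then gives $\E\exp(nZ_i^{kl}/96)\le1$. By \eqref{kraft}, $\Prob(S_i>96y)\le2e^{-y}$. Take $y=x+3+m-i$ and sum over $i\le m$. Outside an event of probability at most $e^{-x}/3$,
\begin{equation}\label{low}
\sum_{i\le m}2^iS_i\le96z(2x+8)\le960\,zx .
\end{equation}

\paragraph{Step 4. The layers $i>m$.}
For fixed $(k,l)\ne(0,0)$, the sequence $(\phi_i^{kl})_{i>m}$ is nonincreasing, because $\tau_i$ is nonincreasing in $i$ and $w$ is increasing on $[0,1]^2$. Apply Lemma \ref{lem:chain} with $y=D_{kl}+x+2$ and use \eqref{kraft}. Outside an event of probability at most $e^{-x}/3$, for all $i>m$ and $(k,l)\ne(0,0)$,
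\[
nZ_i^{kl}-2^{13}D_{kl}\le512(x+14-15D_{kl})\le512(x-p).
\]
Therefore
\begin{equation}\label{high}
S_i\le512(x-p)\qquad\text{for all }i>m .
\end{equation}

\paragraph{Step 5. Proof of (i).}
Take $x=p$. By \eqref{master}, \eqref{low}, \eqref{high} and Lemma \ref{lem:trunc}, with probability at least $1-e^{-x}$,
\begin{equation}\label{fixedz}
R(\hat f^{(p)})\le R(f_j)+2P\big((f\wedge f_j)-z\big)_++2\kappa z\,\frac{\Delta_j+x}n .
\end{equation}
The right-hand side is deterministic, and distribution functions are right-continuous. So we may take the infimum over $j$ and $z=2^m$ at the same confidence level. Rounding $z$ up to a power of two in \eqref{omega} shows that the infimum over $m$ is at most $R(f_j)+4\kappa\,\omega(f\wedge f_j,(\Delta_j+x)/n)$. This proves (i).

\paragraph{Step 6. Proof of (ii).}
We improve \eqref{high} for the layers with $i>m$ and $2^i\ge2^{32}\bar L$. For such a layer put
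\[
s=(2^i/\bar L)^{1/2}\ge2^{16},\qquad \ell_i=\log(2^i/\bar L).
\]
Let $\zeta$ attain the infimum that defines $\omega(f,p/n)$. Then $\zeta\le\bar L$ and $\|(f-\zeta)_+\|^2\le P(f-\zeta)_+\le\bar Lp/n$. Write $\phi=\phi_i^{kl}$ and $I=2^i\int\phi\,d\mu$. By the Cauchy--Schwarz inequality and $\phi^2\le\phi$,
\[
P\phi\le\bar L\int\phi\,d\mu+\Big(\frac{\bar Lp}n\int\phi\,d\mu\Big)^{1/2}=\frac I{s^2}+\frac{\sqrt{Ip/n}}s\le\frac{2I+p/n}s .
\]
Hence $nZ_i^{kl}\le2n\big(P_n\phi-\frac s{256}P\phi\big)+p$. Let $\lambda=\ell_i/4$. Then $e^\lambda=\sqrt s\le s/256$, so $e^{\lambda\phi}\le1+\lambda s\phi/256$. Markov's inequality gives $\Prob(nZ_i^{kl}>p+t)\le e^{-\ell_it/8}$. For $(k,l)\ne(0,0)$ we have $\ell_i(2^{13}D_{kl}-p)/8\ge3p\ell_i+D_{kl}$. With \eqref{kraft}, this gives
\[
\Prob(S_i>t)\le\exp(-\ell_it/8-3p\ell_i),\qquad t\ge0 .
\]
For $t=8(x-2p\ell_i)_+/\ell_i$, the right-hand side is at most $e^{-x}\bar L2^{-i}$. So outside an event of probability at most $2^{-31}e^{-x}$, all these layers satisfy
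\begin{equation}\label{veryhigh}
S_i\le\frac{8x}{\ell_i}\,\mathbf 1_{\{2^i<\Lambda_x\}} .
\end{equation}

The bounds \eqref{low}, \eqref{high} and \eqref{veryhigh} hold together with probability at least $1-e^{-x}$. In the range of \eqref{veryhigh}, the ratio of consecutive terms $2^i/\ell_i$ is at least $3/2$. These layers therefore contribute at most $Cx\,\Gamma(\Lambda_x,\bar L)$ to $\sum_i2^iS_i$. By \eqref{high}, the other layers with $i>m$ contribute at most
\[
1024\,x\min(L_0,2^{32}\bar L)\le Cx\min(\Lambda_x,\bar L)\le Cx\,\Gamma(\Lambda_x,\bar L).
\]
Thus \eqref{fixedz} holds with the extra term $C\,\Gamma(\Lambda_x,\bar L)x/n$, and we conclude as in Step 5.

\paragraph{Step 7. Proof of (iii).}
Let $\omega_j=\omega(f,(\Delta_j+p)/n)$. By \eqref{omegaprop}, for $x\ge p$,
\[
\omega\Big(f\wedge f_j,\frac{\Delta_j+x}n\Big)\le\frac xp\,\omega_j,\qquad
\Gamma(\Lambda_x,\bar L)\,\frac xn\le\frac xp\,e^{x/(2p)}\omega_j .
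\]
Let $C$ be the constant in (ii) and $Y=(R(\hat f^{(p)})-R(f_j))_+/(8C\omega_j)$. Since $x/p\le4e^{x/(4p)}$, part (ii) gives $\Prob(Y^p>e^{3x/4})\le e^{-x}$ for all $x\ge p$. Hence
\[
\E Y^p\le e^{3p/4}+\int_1^\infty t^{-4/3}\,dt\le6^p .
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proofs of the lower bounds}\label{s:lowerproofs}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $\delta=1/(4\sqrt n)$, $a=\delta/(2L_0)$, $f_1=L_0\mathbf 1_{[0,a)}$ and $f_2=L_0\mathbf 1_{[a,2a)}$. The two densities
\[
f_\pm=\frac{1\pm\delta}{2a}\mathbf 1_{[0,a)}+\frac{1\mp\delta}{2a}\mathbf 1_{[a,2a)}
\]
are bounded by $5L_0\sqrt n$. Under $f_+$,
\[
R\big(tf_1+(1-t)f_2\big)-R(f_1)=L_0\delta(1-t)(2-t),
\]
which is at least $3L_0\delta/4$ when $t\le1/2$. By symmetry, under $f_-$ the excess risk is at least $3L_0\delta/4$ when $t\ge1/2$. The Kullback--Leibler divergence between the two laws of the sample is $n\delta\log\frac{1+\delta}{1-\delta}\le\frac16$. By Pinsker's inequality, their total variation distance is at most $1/2$. So if $\hat T=\hat tf_1+(1-\hat t)f_2$, then $\Prob_{f_+}(\hat t\le1/2)+\Prob_{f_-}(\hat t>1/2)\ge1/2$.
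\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use a hypercube construction in the manner of Assouad. After a rearrangement, $f_0$ vanishes on $(-\infty,0]$ and is nonincreasing on $(0,\infty)$. Let
\[
N=\lfloor\log_2M\rfloor,\qquad t=\frac{\min(\max(N,x),n)}{4n}.
\]
Choose $a$ with $\int_0^af_0=t$, and put $A=\int_0^af_0^2$. Taking $z=f_0(a)$ in the definition of $\omega_0$ shows that $A\ge\omega_0(t)$. Since $\log M\le2N$, we have $12t\ge\min(1,(\log M+x)/n)$. As $\omega_0$ is constant on $[1,\infty)$, \eqref{omegaprop} gives
\begin{equation}\label{A}
A\ge\frac1{12}\,\omega_0\Big(\frac{\log M+x}n\Big).
\end{equation}

The function $h(u)=f_0(Nu)\mathbf 1_{(0,a/N)}(u)$ has integral $t/N$ and squared norm $A/N$. Let $h_{i,0},h_{i,1}$, $1\le i\le N$, be translates of $h$ with disjoint supports in $(-\infty,0)$. For $\sigma\in\{0,1\}^N$, let
\[
f_\sigma=f_0\mathbf 1_{[a,\infty)}+\sum_{i=1}^Nh_{i,\sigma_i}.
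\]
These $2^N\le M$ rearrangements of $f_0$ form the dictionary, with repetitions if needed. They satisfy $\|f_\sigma-f_{\sigma'}\|^2=2A\,d(\sigma,\sigma')/N$, where $d$ is the Hamming distance.

Draw $\sigma$ uniformly and then draw the sample from $f_\sigma$. The number $U$ of negative observations is binomial with parameters $n$ and $t$. If $x\le N$, then $\E U\le N/4$ and $\Prob(U\le N/2)\ge1/2$. If $x>N$, then $\Prob(U=0)\ge e^{-2nt}\ge e^{-x}$. In both cases $\Prob(U\le N/2)\ge e^{-x}/2$.

On this event, there are at least $N/2$ indices $i$ for which no observation lies in the support of $h_{i,0}+h_{i,1}$. Given the data, the corresponding $\sigma_i$ are independent and uniform. Let $f_{\hat\sigma}$ be a dictionary element nearest to $\hat T$. With conditional probability at least $1/2$, $\hat\sigma$ is wrong on at least half of these indices, and then
\[
\|\hat T-f_\sigma\|^2\ge\tfrac14\|f_{\hat\sigma}-f_\sigma\|^2\ge A/8 .
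\]
Together with \eqref{A}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Let $t=s/n$ and $f_1=L\mathbf 1_{[0,1/L)}$. Let $f_2$ equal $L_0$ on $[0,t/L_0)$, equal $L$ on the next interval of length $(1-t)/L$, and vanish elsewhere. Then
\[
\|f_1-f_2\|^2=t(L_0-L)\ge\frac{sL_0}{2n},\qquad n\int f_2\log\frac{f_2}{f_1}\,d\mu=s\log\frac{L_0}L .
\]
Let $E$ be the event $\|\hat T-f_2\|^2<sL_0/(8n)$. On $E$, the triangle inequality gives $\|\hat T-f_1\|^2>sL_0/(8n)$. By the data processing inequality for the Kullback--Leibler divergence,
\[
s\log\frac{L_0}L\ge\Prob_{f_2}(E)\log\frac1{\Prob_{f_1}(E)}-\log2 .
\]
If $\Prob_{f_2}(E)\ge1/2$, this yields $\Prob_{f_1}(E)\ge\frac14(L/L_0)^{2s}$.
\end{proof}

\end{document}
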